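\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Qq}{\mathscr{Q}}
\DeclareMathOperator{\Ein}{Ein}

\title[Divisors of every degree over an arbitrary field]{Divisors of $T^n-1$ of every degree\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

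\begin{document}

\begin{abstract}
For a field $F$, let $N_F(x)$ count the $n\le x$ for which $T^n-1$ has a divisor in $F[T]$ of each degree from $0$ to $n$. We prove that for every field $F$, the ratio $N_F(x)/(x/\log x)$ tends to a limit in $(0,\infty]$. The limit is finite if and only if
\[ \sum_{q\text{ prime}}\frac1q\left(\frac{\log q}{\log(1+[F(\zeta_q):F])}-1\right)<\infty . \]
We also give an upper bound for $N_F(x)$ that is uniform in $F$, and we find the exponent of $\log x$ in $N_F(x)$ when the degrees $[F(\zeta_q):F]$ are regularly distributed. It follows that $N_F(x)\ll x\log\log(3d)/\log x$ for all number fields of degree $d$, which is best possible. It also follows that Thompson's conjecture for $F=\F_p$ is equivalent to a weak form of Artin's primitive root conjecture, a form implied by the Generalized Riemann Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
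Following Pollack and Thompson \cite{PT}, we say that a natural number $n$ is \emph{$F$-practical}, for a field $F$, if $T^n-1$ has a divisor in $F[T]$ of each degree $0,1,\dots,n$. We write $N_F(x)$ for the number of such $n\le x$. The property depends on the field. For instance, the irreducible factors of $T^{21}-1$ have degrees
\[ 1,2,3,3,6,6\quad\text{over }\F_2,\qquad\qquad 1,2,6,12\quad\text{over }\Q, \]
so $21$ is $\F_2$-practical but not $\Q$-practical.

The name comes from Srinivasan's practical numbers. Saias \cite{saias} showed that their counting function has order $x/\log x$, and Weingartner \cite{W1} obtained an asymptotic formula. Thompson \cite{T1} proved that $N_\Q(x)\asymp x/\log x$, and Pollack and Thompson \cite{PT} extended this to each fixed number field. Later, Pomerance, Thompson and Weingartner \cite{PTW} proved an asymptotic formula for $N_\Q(x)$. For $F=\F_p$, Thompson \cite{T2} conjectured that $N_F(x)/(x/\log x)$ has a finite limit. Assuming the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), she showed that
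\[ N_{\F_p}(x)\ll_p x\sqrt{\log\log x/\log x}. \]

A stated aim of \cite{PT} is to understand the $F$-practical numbers over general fields. Here we treat all fields at once. The irreducible factors of the $d$th cyclotomic polynomial over $F$ have a common degree $\phi_F(d)$, which divides $\phi(d)$. For a prime $q$, put
\[ c(q):=\phi_F(q)+1,\qquad \xi_q:=\frac1q\left(\frac{\log q}{\log c(q)}-1\right). \]
Thus $\xi_q\ge0$, with equality exactly when the $q$th cyclotomic polynomial is irreducible over $F$. We begin with an upper bound in which no constant depends on the field.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that for every field $F$ and all $x,D\ge2$,
\[ N_F(x)\le C\,\frac{x\log D}{\log x}\exp\Bigg(C\sum_{D<q\le x}\frac1q\left(\frac{\log q}{\log\max\{c(q),D\}}-1\right)\Bigg). \]
\end{thm}

With $D=2$, this shows that $N_F(x)\ll_F x/\log x$ if $\sum\xi_q$ converges. Our main theorem says that this condition is also necessary, and that it always forces an asymptotic formula.

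\begin{thm}\label{thm:main}
For every field $F$, the limit
\[ C_F:=\lim_{x\to\infty}\frac{N_F(x)}{x/\log x} \]
exists in $(0,\infty]$. It is finite if and only if $\sum_q\xi_q<\infty$.
\end{thm}

When the series diverges, other powers of $\log x$ can appear. Write $\Ein(t):=\int_0^t(1-e^{-v})\,dv/v$.

\begin{thm}\label{thm:exponent}
Suppose that the numbers $\log q/\log c(q)$ are bounded and have a limiting distribution $\nu$ as $q$ runs over the primes. Then
\[ N_F(x)=x/(\log x)^{\lambda+o(1)}\qquad(x\to\infty). \]
Here $\lambda=1$ if $\nu$ is the point mass at $1$. Otherwise, $\lambda$ is the unique solution in $(0,1)$ of
\[ \int_0^\infty\big(e^{\psi(t)-t}-1\big)\frac{dt}{t^{1+\lambda}}=0,\qquad\text{where}\quad\psi(t):=\int\Ein(ut)\,d\nu(u). \]
\end{thm}

For the fields considered in \cite{PT}, we obtain the following.

\begin{cor}\label{cor:global}\mbox{}
\begin{enumerate}
\item If $F$ is a number field of degree $d$, then $C_F<\infty$, and $N_F(x)\ll x\log\log(3d)/\log x$ for $x\ge2$.
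\item Assume GRH. If $F$ is a finite field with $Q$ elements, then $C_F<\infty$, and $N_F(x)\ll x\log\log(3Q)/\log x$ for $x\ge 2$.
\end{enumerate}
The implied constants are absolute, and the dependence on $d$ and $Q$ is best possible.
\end{cor}

\begin{cor}\label{cor:equiv}
Let $p$ be prime, and for $q\ne p$ let $i_p(q)$ be the index of $\langle p\rangle$ in $(\Z/q\Z)^\times$. Then Thompson's conjecture holds for $\F_p$ if and only if
\[ \sum_{q\ne p}\frac{\log i_p(q)}{q\log q}<\infty. \]
\end{cor}

Only Corollary \ref{cor:global}(ii) uses GRH. Proofs of GRH have recently been announced (see \cite{liu} and its references); we keep it as a hypothesis so that nothing here depends on them. We obtain no error term in Theorem \ref{thm:main}, whereas \cite{PTW} gives one for $F=\Q$. We also do not address the problem, studied in \cite{PT}, of a single prescribed degree.

Several ingredients come from earlier work. The auxiliary set $\W$ below generalizes Thompson's weakly $\phi$-practical numbers \cite{T1}. The identities \eqref{eq:count} and \eqref{eq:dirichlet}, and the shape of the constant in Proposition \ref{prop:asymp}, are modeled on those of Weingartner \cite{W1,W3}. He studies integers in which each prime factor is bounded by a function $\theta$ of the product of the smaller ones. His results for $\theta(n)\asymp n^a$ \cite{W2} correspond to a point mass $\nu$ in Theorem \ref{thm:exponent}.

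Two difficulties are new. First, the primes must be ordered by $c(q)$, which need have no regularity. We handle this with a martingale and Wiener's Tauberian theorem. Second, whether $n$ is $F$-practical depends on $\phi_F(d)$ for composite $d$ as large as $n$, and we assume nothing about those values. This is dealt with in Lemmas \ref{lem:deficient} and \ref{lem:stable}.

Theorems \ref{thm:upper}, \ref{thm:main} and \ref{thm:exponent} are proved in \S\ref{sec:upper}, \S\ref{sec:main} and \S\ref{sec:exponent}, respectively. The two corollaries are deduced in \S\ref{sec:global}.

\subsection*{Notation}
The letters $p,q,\ell$ denote primes, and $\omega(n)$ is the number of distinct primes dividing $n$. We write $F(\zeta_n)$ for the splitting field of $T^n-1$ over $F$; it has degree $\phi_F(n)$. The number of $k\le X$ with no prime factor $\le z$ is $\Phi_0(X,z)$. We often use the sieve bound $\Phi_0(X,z)-1\ll X/\log z$, valid for $X\ge 1$ and $z\ge2$. For a random variable $Y$ and an event $\A$, we put $\E[Y;\A]:=\E[Y1_\A]$.

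\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
A \emph{cost function} assigns to each prime $q$ an integer $c(q)\ge2$, with either $c(q)=q$ or $c(q)\le 2q/3$. Since $\phi_F(q)\mid q-1$, the function $c$ attached to a field is a cost function. We define $\xi_q$ as before for any cost function.

Let $n_z$ be the largest divisor of $n$ composed of primes of cost at most $z$, and set
\[ \W:=\{n: n_z\ge z-1\text{ for every integer $z\ge1$ with }n_z\ne n\}. \]
Let $W(x)$ be the counting function of $\W$. If the prime factors of $n$ are listed with multiplicity in order of cost, then $n\in\W$ exactly when the cost of each is at most $2$ more than the product of its predecessors. Lowering costs can only enlarge $\W$. Also, $nq\in\W$ whenever $n\in\W$ and $c(q)\le n+2$. We call $q$ \emph{removable} for $n$ if $q\,\|\,n$ and $n/q\in\W$.

Given $F$, let
\[ S_n(t):=\sum_{d\mid n,\ \phi_F(d)\le t}\phi(d). \]
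This counts, with multiplicity, the roots of $T^n-1$ of degree at most $t$ over $F$. The subsums of a nondecreasing list of natural numbers fill an interval exactly when each term is at most $1$ more than the sum of the earlier ones. Hence $n$ is $F$-practical if and only if $S_n(t)\ge t$ for all integers $1\le t\le n$.

\begin{lem}\label{lem:structure}
Let $c$ be the cost function of a field $F$.
\begin{enumerate}
\item Every $F$-practical number lies in $\W$.
\item If $n\in\W$, then $2n$ is $F$-practical.
\item If $q$ is removable for $n$, then $S_n(t)\ge t$ for $q\le t\le 2n/q$.
\end{enumerate}
In particular, $W(x/2)\le N_F(x)\le W(x)$.
\end{lem}
\begin{proof}
Suppose $n_z\neq n$ and $n_z\le z-2$. Each divisor $d$ of $n$ not dividing $n_z$ has $\phi_F(d)\ge z$, so $S_n(n_z+1)\le n_z$. This proves (i).

Taking $q$th roots multiplies degrees by at most $q$. Also, $\phi_F(dq)\le\phi_F(d)\phi_F(q)$ when $q\nmid d$. Therefore
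\begin{align}
S_{uq}(t)&\ge qS_u(t/q),\label{eq:S1}\\
S_{uq}(t)&\ge S_u(t)+(q-1)S_u(t/\phi_F(q))\qquad\text{if }q\nmid u.\label{eq:S2}
\end{align}
Call $u$ \emph{strong} if $S_u(t)\ge t$ for all real $t\in[1,u]$. Then $2$ is strong. If $u$ is strong, then so is $uq$, provided that $q\mid u$ or $\phi_F(q)\le u$. Indeed, only $t>u$ needs checking, and there we use \eqref{eq:S1} if $q\mid u$ and \eqref{eq:S2} otherwise.

Now let $n\in\W$. Start from $u=2$ and multiply by the prime factors of $n$ in order of cost. At each step $\phi_F(q)\le u/2+1\le u$. So $2n$ is strong, which gives (ii).

Squaring does not increase the degree of a root, so $S_{2n}(t)\le2S_n(t)$. Thus $S_n(t)\ge t/2$ for $n\in\W$ and $1\le t\le2n$. Applying this to $n/q$ and using \eqref{eq:S2} gives (iii).
\end{proof}

A \emph{seed} is a triple $(a,w,K)$ of natural numbers with $a\in\W$, $a_w=a$ and $a\ge K(w-1)$. To a seed we attach the set
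\[ \M=\M(a,w,K):=\{m: m_w=a,\text{ and }m_z\ge K(z-1)\text{ for integers $z\ge w$ with }m_z\ne m\}, \]
and the function $z(m):=\lfloor m/K\rfloor+2$. Then $\M\subset\W$, and $\M(1,1,1)=\W$.

\begin{lem}\label{lem:factor}
Each $n$ with $n_w=a$ is uniquely of the form $mk$ with $m\in\M$ and $k_{z(m)}=1$. Here $m=n_{z(m)}$, and $z(m)$ is the least integer $z\ge w$ with $n_z<K(z-1)$.
\end{lem}
\begin{proof}
Let $z$ be that least integer and put $m=n_z$. Then $z>w$ and $m\in\M$. Also $K(z-2)\le n_{z-1}\le m<K(z-1)$, so $z=z(m)$.

Conversely, let $m\in\M$. Then $z(m)>w$, and $m_{z(m)}=m$ because $m<K(z(m)-1)$. Moreover, $m_z\ge K(z-1)$ for $w\le z<z(m)$. So if $k_{z(m)}=1$, the procedure above applied to $mk$ returns $m$.
\end{proof}

Put $\Phi(X,z):=\#\{k\le X:k_z=1\}$ and $V(z,\sigma):=\prod_{c(q)\le z}(1-q^{-1-\sigma})$. Counting the $n\le x$ in Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:count}
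\Phi(x/a,w)=\sum_{m\in\M}\Phi(x/m,z(m)).
\end{equation}
Summing $n^{-1-\sigma}$ instead, and dividing by $\zeta(1+\sigma)$, gives
\begin{equation}\label{eq:dirichlet}
\frac{V(w,\sigma)}{a^{1+\sigma}}=\sum_{m\in\M}\frac{V(z(m),\sigma)}{m^{1+\sigma}}\qquad(\sigma>0).
\end{equation}
Let $Z(n)$ be the least integer $z\ge 1$ with $n_z<z-1$. If $n\in\W$ and $1<d\mid n$, then
\begin{equation}\label{eq:Zdiv}
Z(n/d)\ge\min_{q\mid d}c(q).
\end{equation}

Next we set up a random model. Write $V(z):=V(z,0)$ and
\[ A(z):=\sum_{c(q)\le z}\frac{\log q}{q-1},\qquad B(z):=\sum_{c(q)\le z<q}\frac{\log q}{q-1}. \]
By Mertens' estimates, $A(z)=\log z+B(z)+O(1)$ and $V(z)\ll1/\log (2z)$.

Assume that $B(z)$ is finite for all $z$. Let the $e_q$ be independent random integers with $\Prob(e_q\ge j)=q^{-j}$ for $j\ge0$, and put
\[ \n_z:=\prod_{c(q)\le z}q^{e_q}. \]
Thus $\Prob(\n_z=m)=V(z)/m$ whenever $m_z=m$. Let $Z$ be the least integer $z\ge1$ with $\n_z<z-1$, or $\infty$ if there is none. By Lemma \ref{lem:factor}, if $Z<\infty$ then $\n_Z=Z-2\in\W$, and
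\begin{equation}\label{eq:lawZ}
\Prob(Z=m+2)=V(m+2)/m\qquad(m\in\W).
\end{equation}
The sequence $\log\n_z-A(z)$ is a martingale of mean zero. So for each natural number $y$, optional stopping gives
\begin{equation}\label{eq:wald}
\E[\log\n_\tau]=\E[A(\tau)],\qquad\text{where }\tau:=\min\{Z,y\}.
\end{equation}
We also use Harris's inequality \cite{harris}: if the events $\A$ and $\B$ are both increasing in a family of independent random variables, then $\Prob(\A\cap\B)\ge\Prob(\A)\Prob(\B)$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We prove the bound for $W(x)$, for any cost function. Put $c^*(q):=\max\{c(q),D\}$, let $\xi_q^*$ be the summand in the theorem, and set
\[ G(x):=\max\Big\{\log D,\ \sup_{1\le y<x}\frac{W(y)\log(2y)}{y}\Big\}. \]
By partial summation,
\begin{equation}\label{eq:partial}
\sum_{\substack{m\in\W\\ y\le m+2<y'}}\frac1{m\log(m+2)}\ll G(y')\left(\frac1{\log y}-\frac1{\log y'}\right)\qquad(2\le y\le \tfrac23y').
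\end{equation}
We also have
\begin{equation}\label{eq:U}
\#\{n\le X:Z(n)\ge z\}\ll\frac{XG(y)}{\log\max\{z,D\}}\qquad(1\le X<y,\ z\ge2).
\end{equation}
This is trivial if $z\le D$. Otherwise, write $n=mk$ as in Lemma \ref{lem:factor}. Then $m\in\W$, $m\ge z-2$, and $k$ has no prime factor $\le m+2$. The $n$ with $k=1$ number at most $W(X)$, and they occur only if $X\ge z-2$. For each $m$ there are $\ll X/(m\log(m+2))$ choices of $k>1$. Partial summation now gives \eqref{eq:U}.

We claim that for all $x\ge1$,
\begin{equation}\label{eq:volterra}
\frac{W(x)\log(2x)}{x}\ll\log D+\sum_{D<q\le x}\xi_q^*\,G(q).
\end{equation}
We may assume that $x$ is large and $x\ge D^4$. We need only count the $n\in\W$ with $x^{1/2}<n\le x$.

\vskip5pt\noindent\textsc{Case 1}: Suppose $n$ has a prime factor $q>x^{1/2}$ with $c(q)\le x^{1/4}+2$. Then $c^*(q)\le q^{2/3}$. By \eqref{eq:Zdiv} and \eqref{eq:U}, each such $q$ accounts for
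\[ \ll\frac{xG(q)}{q\log c^*(q)}\ll\frac{x}{\log x}\,\xi_q^*\,G(q) \]
values of $n$, as required.

\vskip5pt\noindent\textsc{Case 2}: Suppose $n$ has no such prime factor. Order the primes by cost, breaking ties by size, and list the prime factors of $n$ in this order with multiplicity. Let $m$ be the shortest initial product exceeding $x^{1/4}$, and let $q$ be its last factor. Since $n\in\W$, every factor of $m$ has cost at most $x^{1/4}+2$, and so is at most $x^{1/2}$. Thus $m\le x^{3/4}$. No prime preceding $q$ divides $n/m$. By Brun's sieve, each $m$ therefore arises from
\[ \ll x\cdot\frac1m\prod_{\substack{p\le x^{1/2}\\ p\text{ precedes }q}}\Big(1-\frac1p\Big) \]
values of $n$.

Now reset the cost of every prime $p>x^{1/2}$ to $p$, and use the random model for this new cost function. The coefficient of $x$ above is the probability that the random list of prime factors begins with those of $m$. These events are disjoint, and each implies $Z>x^{1/4}$. So Case 2 contributes $\ll x\,\Prob(Z>x^{1/4})$.

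Let $y=\lfloor x^{1/2}\rfloor$. Let $\B$ be the event that $e_p\ge1$ for at least eight primes in $(x^{1/8},x^{1/4}]$, so that $\Prob(\B)\gg1$. If $\B$ holds and $Z>x^{1/4}$, then $Z>y$ and $\n_y>x$. With $\tau=\min\{Z,y\}$, we always have $\n_\tau\ge\tau/3$. Also $B(y)=0$. So Harris's inequality and \eqref{eq:wald} give
\[ \Prob(Z>x^{1/4})\log x\ll\E[\log(3\n_\tau/\tau)]\ll1+\E[B(\tau)]=1+\sum_{q\le y}\frac{\log q}{q-1}\,\Prob(c(q)\le Z<q). \]
The terms with $q\le D^2$ contribute $O(\log D)$. Each other term is $\ll\xi_q^*G(q)$. For $c(q)<D$ this is trivial, and for $c(q)\ge D$ it follows from \eqref{eq:lawZ} and \eqref{eq:partial}. This proves \eqref{eq:volterra}.

\vskip5pt
Hence $G(x)\le C\log D+C\sum_{D<q<x}\xi_q^*G(q)$ for an absolute constant $C$. By induction on the number of primes in $(D,x)$, we get $G(x)\le C\log D\prod_{D<q<x}(1+C\xi_q^*)$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
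\subsection{Preliminary estimates}\label{sec:prelim}
In \S\ref{sec:prelim} and \S\ref{sec:key}, $c$ is a cost function with $\sum\xi_q<\infty$, and implied constants may depend on $c$. The proof of Theorem \ref{thm:upper} with $D=2$ shows that $G$ is bounded. Since $\W$ contains the $\Q$-practical numbers, \cite{T1} then gives $W(x)\asymp x/\log x$.

Let $\Qq(z)$ be the set of primes with $c(q)\le z<q$. If $q\in\Qq(z)$ and $q>z^{1+\epsilon}$, then $(\log q)/q\ll_\epsilon\xi_q\log z$. Hence $B(z)$ is finite, and as $z\to\infty$,
\begin{equation}\label{eq:mertens}
B(z)=o(\log z),\qquad\sum_{q\in\Qq(z)}\frac1q=o(1),\qquad V(z)\sim\frac{e^{-\gamma}}{\log z}.
\end{equation}

Let $b(u)$ be Buchstab's function. Thus $b(u)=0$ for $u<1$, $b(u)=1/u$ on $[1,2]$, and $(ub(u))'=b(u-1)$ for $u>2$. We use the following standard facts (see \cite[Chapter III.6]{ten} and \cite[\S2]{W1}). Both $b(u)-e^{-\gamma}$ and $b'(u)$ decay exponentially, and
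\begin{equation}\label{eq:laplace}
1+\int_0^\infty b(u)e^{-tu}\,du=\frac{e^{\Ein(t)-\gamma}}{t}\qquad(t>0).
\end{equation}
For $X=z^u$ with $z\ge2$ and $u\ge1$, we have
\begin{equation}\label{eq:FL}
\Phi_0(X,z)=X\prod_{q\le z}(1-1/q)\cdot(1+O(u^{-2})).
\end{equation}
Finally, $\Phi_0(X,z)\sim b(u)X/\log z$ as $z\to\infty$, uniformly for $u$ in compact subsets of $(1,\infty)$.

\begin{lem}\label{lem:kernel}
Put $f(t):=e^{\Ein(t)-t}$ and $\kappa(t):=(1-f(t))/t^2$. Then $\int_0^\infty\kappa(t)\,dt=e^\gamma-1$, and $\int_0^\infty\kappa(t)t^{i\tau}\,dt\ne0$ for every real $\tau$.
\end{lem}
\begin{proof}
The function $\kappa$ is the derivative of $(e^{\Ein(t)}-1)/t$, which increases from $1$ to $e^\gamma$. This gives the first claim. By \eqref{eq:laplace},
\[ \kappa(t)=e^\gamma\int_0^\infty u(e^{-\gamma}-b(u))e^{-tu}\,du. \]
So, by Fubini's theorem and integration by parts,
\begin{align}
\int_0^\infty\kappa(t)t^{i\tau}\,dt&=e^\gamma\,\Gamma(1+i\tau)\int_0^\infty(e^{-\gamma}-b(u))u^{-i\tau}\,du\label{eq:mellin}\\
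&=\frac{e^\gamma\,\Gamma(1+i\tau)}{1-i\tau}\left(1+\int_1^\infty u^{1-i\tau}b'(u)\,du\right).\notag
\end{align}
It suffices to show that $\int_1^\infty u|b'(u)|\,du<1$.

On $[2,3]$, the function $b(u)=(1+\log(u-1))/u$ rises from $0.5$ to $0.56714\ldots$ and then falls to $0.56438\ldots$. So $\int_2^3|b'|<0.07$. For $u>2$ we have
\[ u|b'(u)|=|b(u-1)-b(u)|\le\int_{u-1}^u|b'|. \]
Integrating this over $u>3$ gives $3\int_3^\infty|b'|\le\int_2^\infty|b'|$, whence $\int_2^\infty|b'|<0.105$. Integrating it over $u>2$ then gives
\[ \int_1^\infty u|b'(u)|\,du<\log2+\int_1^2\frac{u-1}{u^2}\,du+0.105=2\log 2-0.395<1.\qedhere \]
\end{proof}

\begin{prop}\label{prop:asymp}
Fix a seed $(a,w,K)$, and put $P(m):=V(z(m))/m$. Then $\sum_{m\in\M}P(m)=V(w)/a$. The series in
\[ h=h(a,w,K):=\frac{V(w)}{a}\big(\log a-A(w)\big)+\sum_{m\in\M}P(m)\big(A(z(m))-\log m\big) \]
converges absolutely, and the counting function of $\M$ satisfies
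\[ M(x)=\left(\frac{h}{1-e^{-\gamma}}+o(1)\right)\frac{x}{\log x}. \]
\end{prop}
\begin{proof}
All sums on $m$ are over $\M$, and implied constants may depend on the seed. If $c(q)\le z(m)<q$, then $c(q)\le m+2<Kq$. So \eqref{eq:partial} gives
\begin{equation}\label{eq:dominate}
\sum_mP(m)\big(1+B(z(m))\big)\ll1+\sum_q\xi_q<\infty.
\end{equation}
This proves absolute convergence. For $0<\sigma\le1$ and $z\ge 2$ we have $V(z,\sigma)\ll\sigma+1/\log z$. Thus the terms of \eqref{eq:dirichlet} are uniformly $\ll1/(m\log(m+2))$, and letting $\sigma\to0$ gives $\sum P(m)=V(w)/a$.

\vskip5pt\noindent\textsc{Step 1}: We prove the asymptotic formula on average. Put
\[ R_\sigma(m):=m^{-\sigma}\frac{V(z(m),\sigma)}{V(z(m))}. \]
Then
\begin{equation}\label{eq:logR}
\log R_\sigma(m)=-\sigma\log m+\sum_{c(q)\le z(m)}\frac{1-q^{-\sigma}}{q}+O(\sigma).
\end{equation}
By Mertens' estimate and partial summation, the primes $q\le z(m)$ contribute $\Ein(\sigma\log m)+O(\sigma)$ to this sum. The others contribute $\ll\min\{1,\sigma B(z(m))\}$. Since $f\le1$, we get
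\[ R_\sigma(m)-f(\sigma\log m)\ll\sigma\big(1+B(z(m))\big). \]
For fixed $m$, the left side is $\sigma(A(z(m))-\log m)+o(\sigma)$ as $\sigma\to0$. On the other hand, \eqref{eq:dirichlet} gives
\[ \sum_m P(m)(R_\sigma(m)-1)=\sigma\frac{V(w)}a(A(w)-\log a)+o(\sigma). \]
By \eqref{eq:dominate} and dominated convergence, it follows that
\[ \frac1\sigma\sum_mP(m)\big(1-f(\sigma\log m)\big)\to h\qquad(\sigma\to0). \]

The function $g(y):=ye^{-y}M(e^y)$ is bounded. We have $P(m)\sim e^{-\gamma}/(m\log m)$, while $1-f(t)\ll\min\{t^2,1\}$ and $f'(t)\ll\min\{t,1\}$. So partial summation turns the last limit into
\[ \int_0^\infty g(ty)\kappa(t)\,dt\to e^\gamma h=C_0\int_0^\infty\kappa(t)\,dt\qquad(y\to\infty), \]
where $C_0:=h/(1-e^{-\gamma})$. Wiener's Tauberian theorem \cite[Chapter II]{kor} says that such a limit relation, for bounded $g$, passes from one integrable kernel to every integrable kernel, provided the Mellin transform in Lemma \ref{lem:kernel} never vanishes. We take the new kernel to be $1/t$ on an interval $[\alpha,\beta]\subset(0,\infty)$, and obtain
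\begin{equation}\label{eq:weak}
\sum_{x^\alpha<m\le x^\beta}\frac1m\to C_0\log\frac\beta\alpha\qquad(x\to\infty).
\end{equation}

\vskip5pt\noindent\textsc{Step 2}: We remove the averaging by means of \eqref{eq:count}. Fix a small $\eta>0$, and abbreviate $X=x/m$ and $z=z(m)$. First we note that
\begin{equation}\label{eq:primes}
\sum_{m\le x^{1/2-\eta}}\#\{q\in\Qq(z):q\le X\}=o(x/\log x).
\end{equation}
The $q\le x^{1/2}$ contribute at most $x^{1-\eta}$. Any larger $q$ that occurs has $c(q)\le q^{1-\eta}$ and $c(q)\le x/q+2$. It therefore occurs at most $W(x/q)\ll x/(q\log c(q))\ll_\eta\xi_qx/\log x$ times. This proves \eqref{eq:primes}.

Suppose that $m\le x^\eta$. We have $\Phi(X,z)=\sum_d\mu(d)\Phi_0(X/d,z)$, where $d$ runs over the squarefree products of primes in $\Qq(z)$. Here $\sum1/d\ll1$ and $\sum(\log d)/d\ll B(z)$. Applying \eqref{eq:FL} for $d\le x^{1/2}$, we get
\begin{equation}\label{eq:smallm}
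\Phi(X,z)-xP(m)\ll xP(m)\frac{(\log z)^2}{(\log x)^2}+xP(m)\sum_{d>x^{1/2}}\frac1d+\#\{d:x^{1/2}<d\le X\}.
\end{equation}
Summed over $m\le x^\eta$, the first term gives $O(\eta x/\log x)$. The prime values of $d$ in the last term are covered by \eqref{eq:primes}. The number of composite $d$ in that term is at most
\[ \frac2{\log x}\sum_{q\in\Qq(z),\ q\le X}(\log q)\big(\Phi_0(X/q,z)-1\big)\ll\frac{xP(m)B(z)}{\log x}, \]
and the middle term obeys the same bound. For fixed $m$, both are also $\ll x\sum_{d>x^{1/2}}1/d=o(x/\log x)$. By \eqref{eq:dominate} and dominated convergence, their sums over $m$ are $o(x/\log x)$.

The same reasoning, with $(a,w)$ in place of $(m,z)$, shows that $\Phi(x/a,w)=xV(w)/a+o(x/\log x)$. Let $\Phi^*(X,z)$ count the $k>1$ counted by $\Phi(X,z)$. Then \eqref{eq:count} becomes
\[ M(x)=\sum_m\big(xP(m)-\Phi^*(X,z)\big)+o(x/\log x). \]
We have just seen that the $m\le x^\eta$ contribute $O(\eta x/\log x)$ for large $x$. So does the sum of $xP(m)$ over $m>x^{1/\eta}$. So does the sum of $\Phi^*(X,z)$ over $m>x^{1/2-\eta}$, since its terms are $\ll X/\log z$ and vanish for $m^2>Kx$.

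For $x^\eta<m\le x^{1/2-\eta}$, we have
\[ 0\le\Phi_0(X,z)-\Phi(X,z)\ll\frac X{\log z}\sum_{q\in\Qq(z)}\frac1q+\#\{q\in\Qq(z):q\le X\}. \]
By \eqref{eq:mertens} and \eqref{eq:primes}, these differences sum to $o(x/\log x)$. We insert the asymptotic formula for $\Phi_0$, apply \eqref{eq:weak}, and let $\eta\to0$. This gives
\[ \frac{M(x)\log x}{x}\to C_0\int_0^\infty\Big(e^{-\gamma}-b\Big(\frac1t-1\Big)\Big)\frac{dt}{t^2}=C_0\left(e^{-\gamma}+\int_0^\infty(e^{-\gamma}-b(u))\,du\right). \]
By \eqref{eq:mellin} with $\tau=0$, the last integral is $1-e^{-\gamma}$. So the limit is $C_0$.
\end{proof}

\subsection{Key lemmas}\label{sec:key}
Apply Proposition \ref{prop:asymp} to the seed $(1,1,1)$. It shows that $Z<\infty$ almost surely, so that $\Prob(Z>w)\ll1/\log w$ by \eqref{eq:lawZ}. It also shows that $Y:=A(Z)-\log\n_Z$ is integrable, and that
\begin{equation}\label{eq:Wasymp}
W(x)\sim\frac{H}{1-e^{-\gamma}}\cdot\frac x{\log x},\qquad\text{where }H:=\E[Y]>0.
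\end{equation}
We must show that the $F$-practical numbers have a density relative to $\W$. Let $\dd_x(\A)$ be the proportion of $\W\cap[1,x]$ lying in $\A$. Write $\overline\dd(\A)$ for its upper limit as $x\to\infty$, and $\dd(\A)$ for its limit when that exists.

\begin{lem}\label{lem:cylinder}\mbox{}
\begin{enumerate}
\item For each natural number $w$ and each set $\A$, the density $\dd(n_w\in\A)$ exists. As $w\to\infty$, uniformly in $\A$,
\[ H\,\dd(n_w\in\A)=\E[\log\n_w-A(w);\ \n_w\in\A,\ Z>w]+o(1). \]
\item Fix $K$. The set of $n$ with $n_z\neq n$ and $n_z<K(z-1)$ for some integer $z\ge w$ has upper density $\overline\dd$ tending to $0$ as $w\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $Z>w$ exactly when $(\n_w,w,1)$ is a seed. The sets $\M(a,w,1)$ partition $\W\cap[w-1,\infty)$, and they have densities $h(a,w,1)/H$. Here
\[ h(a,w,1)=\E[\log\n_w-A(w)+Y;\ \n_w=a]. \]
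By \eqref{eq:wald},
\begin{equation}\label{eq:mass}
\E[\log\n_w-A(w);\ Z>w]=\E[Y;\ Z\le w].
\end{equation}
So these densities sum to $1$, and hence they are countably additive. Part (i) follows, since $\E[|Y|;\ Z>w]\to0$.

For (ii), note that $A(z(m))-\log m\ge-O_K(1)$. Therefore
\[ h(a,w,K)\ge\frac{V(w)}a\big(\log a-A(w)-O_K(1)\big). \]
Also, $\log a-A(w)\le O_K(1)$ when $a<K(w-1)$. Summing over the seeds $(a,w,K)$ and using \eqref{eq:mass}, we get
\[ \sum_ah(a,w,K)\ge\E[Y;\ Z\le w]-O_K(\Prob(Z>w)), \]
which tends to $H$. No member of these sets $\M(a,w,K)$ has the property in (ii).
\end{proof}

\begin{lem}\label{lem:removable}
Fix $y_0$. The set of $n$ with no removable prime in $(y_0,K]$ has upper density $\overline\dd$ tending to $0$ as $K\to\infty$.
\end{lem}
\begin{proof}
We may assume that $y_0$ is a large integer. Put $y_j:=y_0^{4^j}$, and take $K=y_J$ with $J$ large. For $0\le j<J$, let $I_j$ be the set of primes with $y_j<c(q)\le q\le y_j^2$. By \eqref{eq:mertens}, the sum of $1/q$ over $I_j$ is close to $\log2$.

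By independence, $\E[2^{\omega(\n_K)}\log\n_K]\ll(\log K)^2$. So Lemma \ref{lem:cylinder}(i) shows that $\dd(\omega(n_K)>4\log\log K)\to0$ as $J\to\infty$. Note that $4\log\log K\le6J$ for large $J$.

Choose $w\ge K$ so large that the set in Lemma \ref{lem:cylinder}(ii) has upper density below $1/J$. Call $q\in\bigcup I_j$ \emph{spare} for $n$ if $q\,\|\,n$ and $n_z\ge q(z-1)$ for all integers $c(q)\le z\le w$. Outside that set, a spare prime is removable. Let $\A$ consist of the $n\in\W$ with $n\ge w$ and $\omega(n_K)\le6J$ that have no spare prime. Apart from finitely many $n$, membership of $n\in\W$ in $\A$ depends only on $n_w$. It suffices to show that $\dd(\A)\ll1/J$.

Each $n\in\A$ has at most $12$ prime factors from $I_j$ for at least $J/2$ indices $j$. For each such $j$, and each pair of distinct primes $q_1,q_2\in I_j$ not dividing $n$, form the product $nq_1q_2\in\W$.

We claim that the product determines $j$. Otherwise $nq_1q_2=n'q_3q_4$, where $q_3,q_4\in I_{j'}$ with $j'>j$ and $c(q_3)\le c(q_4)$. Then $q_4\,\|\,n$ and $q_3>q_1q_2$. For $c(q_4)\le z\le w$, we get
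\[ n_z=n'_z\,\frac{q_3q_4}{q_1q_2}\ge q_4(z-1). \]
So $q_4$ is spare for $n$, a contradiction.

Each product therefore arises at most $\binom{14}2=91$ times. For each $n$ and each admissible $j$, the sum of $1/(q_1q_2)$ over the available pairs exceeds $1/5$. Counting the products up to $x$ and using \eqref{eq:Wasymp}, we obtain $\dd(\A)J/10\le91$.
\end{proof}

The next proof uses an injection of a kind that goes back to Erd\H{o}s; compare \cite[\S4]{PTW}.

\begin{lem}\label{lem:ties}
For each $v>0$, we have $\overline\dd(|\phi(n)/n-v|<\theta)\to0$ as $\theta\to0$.
\end{lem}
\begin{proof}
Fix $y_0<K$. Take $\theta$ so small that the intervals $\frac q{q-1}(v-\theta,v+\theta)$, for $q\le K$, are disjoint. Consider the $n\in\W\cap[1,x]$ with $|\phi(n)/n-v|<\theta$ that have a removable prime $q\in(y_0,K]$. The value of $\phi(n/q)/(n/q)$ determines $q$. So $n\mapsto n/q$ is injective, and there are at most $W(x/y_0)\sim W(x)/y_0$ such $n$. Now take $y_0$ large and apply Lemma \ref{lem:removable}.
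\end{proof}

\begin{lem}\label{lem:anatomy}
Let $J$ be a large integer and put $z=x^{2^{-J}}$. For all but a proportion $\epsilon_J+o(1)$ of the $n\in\W\cap[1,x]$, the number $n/n_z$ is squarefree and has at least $J/5$ prime factors. Here $\epsilon_J\to0$ as $J\to\infty$.
\end{lem}
\begin{proof}
Call a prime power $q^e$ \emph{heavy} if $q^e\ge c(q)^2$. The series $\sum\log q/(q^e\log c(q))$ over heavy prime powers converges, since its terms with $e=1$ are at most $2\xi_q$. By \eqref{eq:Zdiv}, \eqref{eq:U} and dominated convergence,
\[ \sum_{\substack{n\in\W\\ n\le x}}\ \sum_{\substack{q^e\mid n\\ q^e\text{ heavy}}}\log q\ll\sum_{q^e\text{ heavy}}(\log q)\min\Big\{\frac x{\log x},\frac{x}{q^e\log c(q)}\Big\}=o(x). \]
So we may assume that the inner sum on the left is $o(\log x)$. Then $n/n_z$ is squarefree, and none of its prime factors is heavy.

Put $y_j=x^{2^{-j}}$. The primes that are not heavy and have cost in $(y_j,y_{j-1}]$ lie in $(y_j,y_j^4)$. By \eqref{eq:Zdiv} and \eqref{eq:U}, the number of $n\in\W\cap[1,x]$ divisible by $j$ of them is $\ll(x/\log x)\,O(1)^j/j!$. We discard these $n$ for all $j>J$, along with the $n\le x^{1/2}$. The remaining $n$ satisfy
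\[ n_z\le x^{o(1)}\prod_{j>J}y_j^{4j}\le x^{2^{-J/2}}. \]
Each prime factor $q$ of $n/n_z$ satisfies $q<c(q)^2\le(u+2)^2\le u^3$, where $u$ is the product of its predecessors in $n$. Hence $4^{\omega(n/n_z)}2^{-J/2}\ge1/2$, and so $\omega(n/n_z)\ge J/5$.
\end{proof}

The following lemma converts a bound for a sum of reciprocals into a bound for a counting function at a single point $X$. This is impossible for general sets, and the proof uses the group structure of the characters involved.

\begin{lem}\label{lem:deficient}
Fix a large integer $J$, put $z=x^{2^{-J}}$, and let $\Pp$ be a set of primes in $(z,x]$. Let $L$ be a field whose characteristic is not in $\Pp$. Both $\Pp$ and $L$ may vary with $x$. Call a squarefree product $k$ of primes from $\Pp$ \emph{deficient} if $[L(\zeta_k):L]<\phi(k)$, and suppose that
\[ \sum_{k\text{ deficient}}\frac1k=o(1)\qquad(x\to\infty). \]
Then, uniformly for $X\le x$, at most $(\epsilon_J+o(1))X/\log x$ deficient $k\le X$ have $\omega(k)\ge J/5$. Here $\epsilon_J\to0$ as $J\to\infty$.
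\end{lem}
\begin{proof}
If $k$ has a deficient proper divisor, then $k=k'q$ with $k'$ deficient. The number of such $k\le X$ is $\ll\sum_{k'}X/(k'\log z)=o(X/\log x)$. So we may assume that $k$ is minimal.

Let $\mathcal X$ be the group of characters of $\prod_{q\in\Pp}(\Z/q\Z)^\times$ that are trivial on the image of the absolute Galois group of $L$. Then $k$ is deficient exactly when some nontrivial $\chi\in\mathcal X$ is supported on the primes dividing $k$. Replacing $\chi$ by a power, we may assume it has prime order $\ell$. By minimality, its component at each $q\mid k$ has order $\ell$. In particular, every $q\mid k$ is $1$ modulo $\ell$.

\vskip5pt\noindent\textsc{Case 1}: Suppose $\ell>J/5-2$. Let $\Lambda_\ell$ be the sum of $1/q$ over the $q\in\Pp$ with $q\equiv1\pmod\ell$. Brun--Titchmarsh gives $\Lambda_\ell\ll J/\ell$ for $\ell\le z^{1/2}$, and $\Lambda_\ell\ll(\log x)/\ell$ always. So in this range $\Lambda_\ell\ll1$ and $\sum_\ell\Lambda_\ell^2\ll J$. The number of possible $k$ is
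\[ \ll\frac X{\log z}\sum_\ell\sum_{j\ge J/5-1}\frac{\Lambda_\ell^j}{j!}\ll\frac X{\log x}\cdot2^JJ\sum_{j\ge J/5-1}\frac{O(1)^j}{j!}. \]
The coefficient of $X/\log x$ tends to $0$ as $J\to\infty$.

\vskip5pt\noindent\textsc{Case 2}: Suppose $\ell\le J/5-2$, so that $\ell+2\le\omega(k)\le2^J$. Implied constants may now depend on $J$. We fix $\ell$ and $r=\omega(k)$. For each $q\equiv1\pmod\ell$ in $\Pp$, we also fix a character $\chi_q$ modulo $q$ of order $\ell$. Given $a_1,\dots,a_r\in\{1,\dots,\ell-1\}$, let $\mathcal H$ be the set of $r$-tuples of distinct such primes with $q_1\cdots q_r\le X$ and $\prod\chi_{q_i}^{a_i}\in\mathcal X$. It suffices to prove that
\[ \beta:=\#\mathcal H\cdot(\log x)/X=o(1). \]

Write a tuple as $(v,d)$, where $v$ consists of the first $\ell+1$ primes and $d$ of the rest; note that $d$ is nonempty. Let $|v|$ and $|d|$ denote the products of the entries, and put
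\[ \theta(v):=\frac{|v|\log x}X\,\#\{d:(v,d)\in\mathcal H\}\qquad(v\in\Pp^{\ell+1}). \]
Then $\theta(v)\ll1$ by the sieve bound, and $\sum_v\theta(v)/|v|=\beta$. Let $v[i,q]$ be $v$ with its $i$th entry replaced by $q$, and set
\[ \theta_i(v):=\sum_{q\in\Pp}\frac{\theta(v[i,q])}q,\qquad I:=\sum_v\frac1{|v|}\prod_{i=1}^{\ell+1}\theta_i(v). \]
For any $\beta'>0$, the $v$ with $\theta_i(v)<\beta'$ contribute $O(\beta')$ to $\sum\theta(v)/|v|$. Take $\beta'$ to be a small multiple of $\beta$. Since $\theta$ is bounded, the $v$ with all $\theta_i(v)\ge\beta'$ then satisfy $\sum1/|v|\gg\beta$. Thus $I\gg\beta^{\ell+2}$.

To bound $I$ from above, we expand the product. This gives a sum over $v$ and over pairs $(q_i,d_i)$ with $(v[i,q_i],d_i)\in\mathcal H$ for $1\le i\le\ell+1$. Put $k^*=\prod q_i|d_i|$, $u_i=|v|/v_i$ and $X_i=X/(q_i|d_i|)$. Then $u_i\le X_i$, and the summand is
\[ \frac1{k^*}\cdot\frac1{|v|}\prod_{i=1}^{\ell+1}\frac{u_i\log x}{X_i}. \]
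Fix the pairs $(q_i,d_i)$, and confine each $u_i/X_i$ to a dyadic interval. Since $|v|^\ell=\prod u_i$, each prime $v_i>z$ is then determined up to a bounded factor, so $\sum1/|v|\ll(\log x)^{-\ell-1}$. Summing over the dyadic intervals, we see that the sum over $v$ is $O(1/k^*)$.

Now multiply the $\ell+1$ characters attached to the tuples $(v[i,q_i],d_i)$. Each $\chi_{v_i}^{a_i}$ occurs exactly $\ell$ times, and so it cancels. If $k^*$ is squarefree, the product is a nontrivial element of $\mathcal X$ supported on the primes of $k^*$, so $k^*$ is deficient. The $k^*$ that are not squarefree contribute $O(1/z)$. Each $k^*$ arises from $O(1)$ choices of the pairs. Hence $I=o(1)$, and so $\beta=o(1)$.
\end{proof}

Suppose now that $c$ is the cost function of a field $F$, and put $\delta(n):=\phi_F(n)/n$. If $m\mid n$, then $\delta(n)\le\delta(m)$.

\begin{lem}\label{lem:stable}
For each $\epsilon>0$, we have $\overline\dd(\delta(n_w)-\delta(n)>\epsilon)\to0$ as $w\to\infty$.
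\end{lem}
\begin{proof}
It suffices to show that $\dd_x(\delta(n_w)-\delta(n)>\epsilon)\to0$ whenever $x,w\to\infty$ through integers with $w\le\log x$. Fix a large $J$ and put $z=x^{2^{-J}}$.

By Lemma \ref{lem:cylinder}(i), $\delta(n_w)$ has a mean value over $\W$. This mean is nonincreasing in $w$, so it converges. Hence $\dd(\delta(n_w)-\delta(n_x)>\epsilon/4)=o(1)$.

Let $\A$ be the event that $\delta(\n_w)-\delta(\n_x)>\epsilon/4$. Let $\B$ be the event that $e_q\ge1$ for at least $2^{J+2}$ primes with $z^{1/2}<c(q)\le z$. Then $\Prob(\B)\gg_J1$. If $\B$ holds and $Z>z$, then $\n_x>x^2$ and $Z>x$. Since $A(x)\sim\log x$, Lemma \ref{lem:cylinder}(i), applied with $x$ in place of $w$, gives
\[ \Prob(\A,\ \B,\ Z>z)=o(1/\log x). \]
Given $\n_w$, all three events are increasing in the remaining exponents, and $\B$ is independent of $\n_w$. So Harris's inequality gives $\Prob(\A,\ Z>z)=o(1/\log x)$.

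Let $m$ run over the values of $\n_z$ for which $Z>z$, and put $\rho(m):=\Prob(\A\mid\n_z=m)$. Since $\Prob(\n_z=m)=V(z)/m$, we have
\[ \sum_m\frac1m\ll1,\qquad\sum_m\frac{\rho(m)}m=o(1), \]
where the first implied constant does not depend on $J$. By Lemma \ref{lem:anatomy}, we may restrict to $n=mk$, where $m=n_z$ and $k$ is squarefree with $\omega(k)\ge J/5$. Each $m$ allows $\ll x/(m\log z)$ values of $k$. So, after discarding $o(x/\log x)$ values of $n$, we may assume that $\rho(m)=o(1)$ uniformly. In particular, $\delta(m_w)-\delta(m)\le\epsilon/4$.

Fix such an $m$. Take $L=F(\zeta_m)$, and let $\Pp$ be the set of primes $q\le x$ with $c(q)>z$. Suppose that $\delta(m_w)-\delta(mk)>\epsilon$. We have
\[ \delta(mk)=\delta(m)\,[L(\zeta_k):L]/k\qquad\text{and}\qquad\phi(k)/k=1-o(1). \]
So $k$ is deficient, and $\delta(m)>3\epsilon/4$. Every deficient $k'$ has $\delta(mk')\le\delta(m)/2$, so the outcome $\n_x=mk'$ lies in $\A$. Thus
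\[ \sum_{k'\text{ deficient}}\frac1{k'}\le\frac{V(z)}{V(x)}\rho(m)=o(1). \]
By Lemma \ref{lem:deficient}, there are at most $(\epsilon_J+o(1))x/(m\log x)$ possibilities for $k$. Now sum over $m$ and let $J\to\infty$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
\begin{proof}[Proof (convergent case)]
Suppose $\sum\xi_q<\infty$. By \eqref{eq:Wasymp} and Lemma \ref{lem:structure}, it suffices to show that the $F$-practical numbers have a density $\dd$.

Let $\epsilon>0$. By Lemma \ref{lem:removable}, we can choose $K$ so that, outside a set of upper density $\epsilon$, each $n\in\W$ exceeds $K$ and has a removable prime $\le K$. For such $n$, Lemma \ref{lem:structure}(iii) gives $S_n(t)\ge t$ for $K\le t\le n/K$. Hence $n$ is $F$-practical if and only if both of the following hold:
\begin{enumerate}
\item $S_n(t)\ge t$ for all integers $1\le t\le K$;
\item for each $e\mid n$ with $\phi_F(n/e)>n/K$,
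\[ \phi_F(n/e)+\sum_{\substack{e'\mid n\\ \phi_F(n/e')\ge\phi_F(n/e)}}\phi(n/e')\le n+1. \]
\end{enumerate}
Indeed, (ii) says that $S_n(t)\ge t$ at $t=\phi_F(n/e)-1$, just before each large jump of $S_n$.

We compare $n$ with $a:=n_w$, where $w>K+1$. Condition (i) is the same for $n$ and $a$. If $\delta(a)\le1/K$, then (ii) is vacuous for both.

Suppose instead that $\delta(a)>1/K$, and that $\delta(a)-\delta(n)\le\theta/K$ for some $\theta<1/2$. With $k=n/a$, the degree of $F(\zeta_n)$ over $F(\zeta_a)$ exceeds $(1-\theta)k$ and divides $\phi(k)$. So it equals $\phi(k)$, and $\phi(k)/k>1-\theta$. It follows that $\phi_F(dk)=\phi_F(d)\phi(k)$ for every $d\mid a$.

Condition (ii) involves only divisors $e,e'<K$, and these are the same for $n$ and $a$. By the last paragraph, the ratios
\[ \alpha_e:=\frac{\phi_F(n/e)}{\phi(n)},\qquad\beta_e:=\frac{\phi(n/e)}{\phi(n)} \]
are also unchanged when $n$ is replaced by $a$. Whether (ii) holds is decided by comparing $\phi(n)/n$ with the numbers
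\[ \frac1{K\alpha_e}\qquad\text{and}\qquad\frac{1+1/n}{\alpha_e+\sum_{\alpha_{e'}\ge\alpha_e}\beta_{e'}}, \]
for those $e$ with $\alpha_e>1/K$. The $\alpha_e$ and $\beta_{e'}$ appearing here are reciprocals of integers less than $K$. So there is a finite set of positive numbers, depending only on $K$, with the following property: for $n\ge w$, condition (ii) is the same for $n$ and $a$ unless $\phi(n)/n$ lies within $O_K(\theta+1/w)$ of that set.

We take $\theta$ small by Lemma \ref{lem:ties}, and then $w$ large by Lemma \ref{lem:stable}. Outside a set of upper density $3\epsilon$, a number $n\in\W$ is then $F$-practical exactly when $n_w$ satisfies (i) and (ii). The latter condition has a density, by Lemma \ref{lem:cylinder}(i). As $\epsilon$ is arbitrary, so do the $F$-practical numbers.
\end{proof}

\begin{proof}[Proof (divergent case)]
Suppose $\sum\xi_q=\infty$. Since $\xi_q\to0$, we can choose finite sets $I_1,I_2,\dots$ of large primes with
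\[ 1\le\sum_{q\in I_j}\xi_q\le2,\qquad\min I_{j+1}>(\max I_j)^2. \]
Fix $J$, and reset the cost of every prime $q\notin I_1\cup\dots\cup I_J$ to $q$. This can only shrink $\W$, and \eqref{eq:Wasymp} applies to the new cost function. Since $N_F(x)\ge W(x/2)$, it suffices to show that the new constant $H$ tends to infinity with $J$. The implied constants below are absolute.

If $c(q)\le z$ and $q>z^2$, then $1/q\le2\xi_q\log z/\log q$. By the spacing of the $I_j$, it follows that $\sum_{q\in\Qq(z)}1/q\ll1$. Thus $V(z)\gg1/\log z$ for $z\ge2$.

The set $\W$ contains the corresponding set for the cost function $c(q)=q$. Applying \eqref{eq:Wasymp} to that smaller set, we see that $\W$ has $\gg y/\log y$ elements in $[y,3y/2)$ for all large $y$. So for large $q$, \eqref{eq:lawZ} gives
\[ \Prob(c(q)\le Z<q)\gg\frac1{\log c(q)}-\frac1{\log q}. \]
Consequently,
\[ H+O(1)=\E[B(Z)]=\sum_q\frac{\log q}{q-1}\,\Prob(c(q)\le Z<q)\gg\sum_{j\le J}\sum_{q\in I_j}\xi_q\ge J.\qedhere \]
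\end{proof}

\section{Proof of Theorem \ref{thm:exponent}}\label{sec:exponent}
Put $u_q:=\log q/\log c(q)$, and suppose that $u_q\le U$ for all $q$. Implied constants may depend on $F$. If $\nu$ is the point mass at $1$, then $\sum_{q\le x}\xi_q=o(\log\log x)$, and the result follows from Theorems \ref{thm:upper} and \ref{thm:main}. So we assume that $\psi'(0)=\int u\,d\nu(u)>1$.

For $\beta$ near $1$ and $0<s<1$, put
\[ k_\beta(t):=e^{\beta\psi(t)-t}-1,\qquad I_{\beta,s}(t):=\int_t^\infty k_\beta(v)\frac{dv}{v^{1+s}}. \]
The function $\psi$ is concave and grows logarithmically. Hence $k_\beta$ is bounded, is positive on an interval $(0,t_0)$, is negative beyond $t_0$, and tends to $-1$. It follows that $t_0^sI_{\beta,s}(0)$ increases strictly from $-\infty$ to $\infty$ as $s$ runs over $(0,1)$. In particular, $\lambda$ is well defined.

\begin{lem}\label{lem:survival}
As $z\to\infty$, we have $\Prob(Z>z)=(\log z)^{-\lambda+o(1)}$.
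\end{lem}
\begin{proof}
Fix a small $\epsilon>0$. In \eqref{eq:logR}, with $K=1$, the condition $c(q)\le z$ means that $q\le z^{u_q}$. Cover $[1,U]$ by short disjoint intervals whose endpoints are not atoms of $\nu$. For each interval, sum over the primes with $u_q$ in that interval by partial summation. This gives
\[ |\log R_\sigma(m)+t-\psi(t)|\le\epsilon\psi(t)+O_\epsilon(\sigma),\qquad\text{where }t=\sigma\log m. \]
Put $X:=\log(Z-2)\in[0,\infty]$. Then \eqref{eq:dirichlet}, for the seed $(1,1,1)$, gives $\E[k_{1+\epsilon}(\sigma X)]\ge-O_\epsilon(\sigma)$. For the seed $(2^j,2,1)$, it gives $\E[k_{1-\epsilon}(\sigma X)\mid\n_2=2^j]\le O_\epsilon(\sigma)$, uniformly in $j$. Both expectations are bounded, so integrating against $\sigma^{-1-s}\,d\sigma$ over $\sigma>1/y$ yields
\begin{align}
\E[X^sI_{1+\epsilon,s}(X/y)]&\ge-O_{\epsilon,s}(1),\label{eq:exp1}\\
\E[X^sI_{1-\epsilon,s}(X/y)\mid\n_2=2^j]&\le O_{\epsilon,s}(1).\label{eq:exp2}
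\end{align}
(At $X=\infty$, the quantity inside the expectation is read as $-y^s/s$.)

Let $0<s<\lambda$. For small $\epsilon$ we have $I_{1+\epsilon,s}(0)<0$. The sign pattern of $k_{1+\epsilon}$ then gives $-I_{1+\epsilon,s}(t)\gg\min\{1,t^{-s}\}$. So \eqref{eq:exp1} shows that $\Prob(X>y)\ll y^{-s}$. In particular, $X$ is almost surely finite.

Let $\lambda<s<1$. For small $\epsilon$, there are $t_1,c_1>0$ with $I_{1-\epsilon,s}\ge c_1$ on $[0,t_1]$. Also $I_{1-\epsilon,s}(t)\ge-t^{-s}/s$ for all $t$. Given $\n_2=2^j$, we have $X\ge j\log2$. So for large $y$, \eqref{eq:exp2} gives
\[ \tfrac12c_1(j\log2)^s\le O_{\epsilon,s}(1)+s^{-1}y^s\,\Prob(X>t_1y\mid\n_2=2^j). \]
Fixing a large $j$, we conclude that $\Prob(X>y)\gg y^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
By Lemma \ref{lem:structure}, it suffices to estimate $W(x)$. Put $\eta=1/(4U)$. For large $x$, every prime of cost at most $x^\eta+2$ is at most $x^{1/2}$. So we may repeat the sieve argument from Case 2 of the proof of Theorem \ref{thm:upper}, with $x^\eta$ in place of $x^{1/4}$ and with no costs reset. It gives $W(x)\ll x^{1/2}+x\,\Prob(Z>x^\eta)$. The upper bound follows from Lemma \ref{lem:survival}.

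For the lower bound, let $L(y)$ be the sum of $1/m$ over $m\in\W\cap(y,y^2]$. Multiplying such an $m$ by primes $\le y$ keeps it in $\W$. Using two primes from $(y^{1/2},y]$, we get $L(y^2)\gg L(y)$ for large $y$. For $x^{1/4}<m\le x^{1/2}$, there are $\gg x/(m\log x)$ products $k\le x/m$ of four primes from $(x^{1/10},x^{1/4}]$. Hence $W(x)\gg L(x^{1/4})\,x/\log x$. In both constructions, each integer arises $O(1)$ times.

Choose $J$ with $2^J\asymp(\log\log x)^2$, and put $z=\lceil x^{2^{-J}}\rceil+2$. Since $\E[\n_z^{1/\log z}]\ll1$, we have $\Prob(\n_z>x^{1/2})\ll(\log x)^{-2}$. Therefore
\[ \sum_{j=2}^JL(x^{2^{-j}})\ge\frac{\Prob(Z>z,\ \n_z\le x^{1/2})}{V(z)}\ge(\log x)^{1-\lambda+o(1)}. \]
The left side is at most $O(1)^JL(x^{1/4})=(\log x)^{o(1)}L(x^{1/4})$. The lower bound follows.
\end{proof}

\section{Concluding remarks: Number fields and finite fields}\label{sec:global}
It remains to deduce the two corollaries. As before, $\xi_q^*$ denotes the summand in Theorem \ref{thm:upper}. For fixed $D$, the series $\sum_{q>D}\xi_q^*$ and $\sum\xi_q$ converge or diverge together. If $\phi_F(q)=(q-1)/i$, then
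\begin{equation}\label{eq:index}
(i+1)/2\le q/c(q)\le i.
\end{equation}
We also recall that $p$ has order at most $t$ modulo only $O(t^2\log p)$ primes, since those primes divide $\prod_{j\le t}(p^j-1)$.

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $F$ be a number field of degree $d$. The numbers $(q-1)/\phi_F(q)=[F\cap\Q(\zeta_q):\Q]$ have product at most $d$, because the fields $\Q(\zeta_q)$ are linearly disjoint. Take $D=2+\log d$. By \eqref{eq:index},
\[ \sum_{q>D}\xi_q^*\le\frac{\log d}{D\log D}\ll1. \]
So (i) follows from Theorems \ref{thm:upper} and \ref{thm:main}.

For (ii), let $Q=p^k$, and let $D$ be a large absolute multiple of $(\log3Q)^{100}$. We follow Hooley's method \cite{hooley}. Let $y\ge D$ and put $L=(\log y)(\log3Q)$, so that $k\le L\le y^{1/50}$. We split the primes $q\ne p$ in $(y,2y]$ according to the order of $p$ modulo $q$.
\begin{itemize}
\item The order is at most $y^{1/4}$ for $O(y^{1/2}\log p)$ primes, each with $\xi_q^*\ll(\log y)/y$.
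\item The order lies in $(y^{1/4},y^{1/2}/L]$ for $O(y/(\log y)^2)$ primes, each with $\xi_q^*\ll1/y$.
\item The remaining primes have $i_p(q)\le2y^{1/2}L$ and $\xi_q^*\ll\log(k\,i_p(q))/(y\log y)$.
\end{itemize}
For the last class, write $\log i_p(q)=\sum_{d\mid i_p(q)}\Lambda(d)$. Now $d\mid i_p(q)$ exactly when $q$ splits completely in $\Q(\zeta_d,p^{1/d})$, a field of degree at least $d\phi(d)/2$. Under GRH, the effective Chebotarev theorem \cite{LO} bounds the number of such $q\le2y$ by
\[ \ll\frac{y}{d\phi(d)\log y}+y^{1/2}\log(dpy). \]
We use this for $d\le y^{1/2}/L^2$, and Brun--Titchmarsh for larger $d$. The sum of $\log i_p(q)$ over the last class is then $\ll y\log L/\log y$. Altogether,
\[ \sum_{\substack{y<q\le2y\\ q\ne p}}\xi_q^*\ll\frac{\log L}{(\log y)^2}. \]
Summing over $y=2^jD$ gives $\sum_{q>D}\xi_q^*\ll1$, the possible term $q=p$ being $O(1)$. This proves (ii).

To see that the bounds are best possible, let $D$ be large and put $P=\prod_{q\le D}q$. Take $F=\Q(\zeta_P)$, or take $F=\F_p$ with $p$ the least prime $\equiv1\pmod P$. By Linnik's theorem in the second case, the degree $d$ or the size $Q$ is $e^{O(D)}$. In both cases $c(q)=2$ for all $q\le D$. Reset the cost of every larger prime $q$ to $q$. Every $m\le D^{1/2}$ still lies in $\W$, and $A(m+2)=\log D+O(1)$ for these $m$. So in \eqref{eq:Wasymp},
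\[ H\ge\sum_{m\le D^{1/2}}\frac{V(D)}m\cdot\frac{\log D}2-O(1)\gg\log D. \]
Hence $C_F\gg\log D$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Only $O_p(y^{1/2})$ primes $q\le y$ are such that $p$ has order at most $q^{1/4}$ modulo $q$. They make a finite contribution both to $\sum\xi_q$ and to the series in the corollary. For all other $q\neq p$, \eqref{eq:index} gives $\xi_q\asymp\log i_p(q)/(q\log q)$. Now apply Theorem \ref{thm:main}.
\end{proof}

The function $\phi_F$ depends only on the algebraic closure of the prime field in $F$. So Corollary \ref{cor:global} shows that $C_F$ is finite for every finitely generated field, assuming GRH when the characteristic is positive.

\end{document}
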